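\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\oM}{\overline{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rk}{\operatorname{rk}}

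\begin{document}
\title{Torification by principalizing all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich and Temkin showed that a relatively affine action of a diagonalizable group on a toroidal scheme becomes toroidal after a functorial equivariant modification. We give a short proof. It performs one operation twice: the ideals generated by semi-invariants are made invertible for all weights at once. The argument rests on Kato's basic theorems on logarithmic regularity and on elementary properties of graded rings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The torification theorem}
An action on a toroidal scheme is toroidal if the stabilizer of each point acts trivially on the monoid and on the logarithmic stratum at that point. The technique of making an action toroidal by blowing up goes back to \cite{AdJ} for finite groups and to \cite{AKMW} for $\GG_m$. We give a new proof of the general statement, which is the main theorem of Abramovich and Temkin \cite[Theorem 1.1.1]{AT}. The formulation below includes the complements in \cite[Theorems 4.6.5 and 5.4.5]{AT}.

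\begin{theorem}[See Section \ref{Sec:main}]\label{Th:main}
Let $(X,D)$ be a toroidal scheme with a relatively affine action of a diagonalizable group $G$. There is a $G$-equivariant projective birational morphism $F_X\colon X'\to X$, composed of two blowings up, with the following properties, where $D'$ is the union of $F_X^{-1}(D)$ and the exceptional divisor.

(i) The pair $(X',D')$ is a toroidal scheme, and the action of $G$ on it is toroidal and relatively affine.

(ii) If $h\colon Y\to X$ is a strongly equivariant strict morphism of toroidal schemes, then $F_Y$ is the base change of $F_X$.

(iii) If moreover $h$ is surjective, then the two ideals blown up for $Y$ are the pullbacks of the two ideals blown up for $X$.
\end{theorem}

The terminology is that of \cite{AT} and is recalled in Sections \ref{Sec:logreg} and \ref{Sec:defs}. In particular, the exceptional divisor of a blowing up is the whole preimage of its center, and $X$ is not assumed to be excellent or defined over a field.

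\subsection{The method}
The torific ideal of a weight is generated by the semi-invariant functions of that weight. In \cite{AT} one blows up a product of torific ideals, with weights read off from the cotangent spaces of the strata. These weights vary from point to point, and a substantial theory is needed to control them. We use all weights instead, so that there is nothing to glue. Gordan's lemma shows that the resulting modification exists (Lemma \ref{Lem:finite}).

Two observations then do the work. First, the divisors of auxiliary local parameters split off the charts of the modification, because replacing a parameter by a monomial of the same weight is a retraction (Lemma \ref{Lem:split}). This proves the theorem for simple actions. Second, if we also prescribe orders of vanishing along the barycenters of the cones, then invariant divisors rationally span the monoids of the modification. Applying the construction to the maximal torus of $G$ therefore makes the action of $G$ simple. Applying it once more, to $G$, makes the action toroidal.

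No result of \cite{AT} or \cite{ATLuna} is used. In particular we need neither Luna's fundamental lemma, formal-local models, cotangent complexes, signatures, nor toroidal quotients. Our modification differs in general from the one in \cite{AT}. We do not treat the further results of that paper on quotients and on balanced ideals for simple actions \cite[Theorems 1.1.2 and 1.1.3]{AT}.

\begin{remark}
In \cite[Theorem 4.6.5]{AT} the action is first made simple by the barycentric modification, and torific ideals are then formed on the result. Those ideals are defined for relatively affine actions, a property that the barycentric modification can destroy. For instance, let $\GG_m$ act with weights $1$ and $2$ on the plane, with $D$ the union of the axes. The barycentric modification blows up the origin. The exceptional line has a dense orbit, so every invariant morphism contracts it and cannot be affine. That reduction thus appears to need an additional argument. Both of our blowings up preserve relative affineness.
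\end{remark}

\subsection{Background}
Torific ideals, their generation by monomials, and the device of temporarily adding the divisors of homogeneous parameters come from \cite{AdJ}, \cite[Section 3]{AKMW} and \cite{AT}. Lemma \ref{Lem:split} is a version, for all parameters and weights at once, of the chart computation in \cite[Proposition 3.2.5]{AKMW} and \cite[Lemma 4.5.4]{AT}. Barycenters were used to simplify actions in \cite{AW}.

Considering all weights together is familiar from toric Hilbert schemes \cite{HS}. On a toric variety, the corresponding fan is that of the main component of the universal family \cite[Theorem 4.5]{Ch}. The proof of Lemma \ref{Lem:finite} is the usual test set argument with Graver bases \cite{St}. Lemma \ref{Lem:rees}(ii) is known for polynomial rings, see \cite{RRV}, and the passage from a prime to a homogeneous prime in Section \ref{Sec:models} follows \cite{MR}. For other approaches when stabilizers are finite see \cite{IT, Be}, and for applications to stacks see \cite{ATW}.

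\section{Toroidal schemes}

\subsection{Logarithmic regularity}\label{Sec:logreg}

\subsubsection{Conventions}
Monoids are written additively, $M^+$ is the set of non-units of $M$, and $\oM=M/M^\times$. A fine saturated monoid $M$ is \emph{toric} if $M^\gp$ is torsion free. Logarithmic structures are fine, saturated and Zariski. Their sections are called \emph{monomials}, and we use the same letter for an element of a chart and for the function it defines.

A noetherian local ring $\cO$ with a logarithmic structure of stalk $M$ is \emph{logarithmically regular} if $\cO/M^+\cO$ is regular of dimension $\dim\cO-\rk\oM$. A \emph{toroidal scheme} $(X,D)$ is a noetherian logarithmic scheme that is logarithmically regular at every point. Here $D$ is the closed set where $\cM_X$ is non-trivial.

\subsubsection{Kato's theorems}
We use the following results of \cite{Kato}.
\begin{itemize}
\item[(K1)] For $\cO$ and $M$ as above one always has $\dim\cO\le\dim(\cO/M^+\cO)+\rk\oM$ (Lemma 2.3).
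\item[(K2)] Logarithmic regularity passes from a point to its generizations (Proposition 7.1; the proof is completed in \cite{GR}).
\item[(K3)] A toroidal scheme is normal, $D$ is nowhere dense, and $\cM_X$ is the sheaf of functions invertible off $D$ (Theorems 4.1 and 11.6).
\item[(K4)] A scheme logarithmically smooth over a toroidal scheme is logarithmically regular (Theorem 8.2). In particular, let $P\to R$ be a chart of a toroidal scheme $\Spec R$, and let $P\subseteq P'$ be toric monoids with $P'^\gp/P^\gp$ torsion free. Then $P'$ is a chart of a toroidal structure on $\Spec(R\otimes_{\ZZ[P]}\ZZ[P'])$.
\end{itemize}

By (K1), $\cO$ is logarithmically regular if and only if its maximal ideal is generated by $M^+$ and $\dim\cO-\rk\oM$ further elements. It follows that
\begin{equation}\label{Eq:drop}
\text{if a chart $Q\oplus\NN^k\to\cO$ is logarithmically regular, then so is $Q\to\cO$,}
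\end{equation}
since the non-invertible generators of $\NN^k$ can be counted among the further elements. Also, it is immediate from the definition that for a smooth strict morphism, logarithmic regularity at a point and at its image are equivalent.

\begin{lemma}\label{Lem:pointwise}
Let $D$ be a closed subset of a noetherian scheme $X$. If $\Spec\cO_{X,x}$ with the preimage of $D$ is toroidal for every $x\in X$, then $(X,D)$ is toroidal.
\end{lemma}
\begin{proof}
We must find local charts for the sheaf $\cM$ of functions invertible off $D$. Extend a chart $Q$ of $\Spec\cO_{X,x}$ to a homomorphism $Q\to\cM(V)$ on a neighborhood $V$ of $x$. Shrink $V$ so that each irreducible component of $V$, and of any intersection of components of $D\cap V$, contains $x$.

Given $y\in V$, intersect the components of $D$ that contain $y$, and let $\eta$ be a generic point of this intersection that specializes to $y$. Then $\eta$ also specializes to $x$, so $Q$ is a chart at $\eta$. A monomial vanishing at $y$ vanishes on a component of $D$ through $y$, and hence at $\eta$. So $\ocM_y\to\ocM_\eta$ is an isomorphism, and $Q$ is a chart at $y$.
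\end{proof}

\subsection{Monomial ideals}

\subsubsection{Normalized blowings up}
Let $P\to R$ be a toric chart of an integral toroidal scheme $\Spec R$, let $\fa\subseteq P$ be a non-empty ideal, and put $I=\fa R$. Let $\widetilde P\subseteq P\oplus\NN$ be the saturation of the monoid generated by $(P,0)$ and $(\fa,1)$. A bar over an ideal denotes integral closure.

\begin{lemma}\label{Lem:rees}
(i) We have $R\otimes_{\ZZ[P]}\ZZ[\widetilde P]=\bigoplus_{k\ge0}\overline{I^k}$. Hence the normalized blowing up of $I$ is covered by the spectra of the rings $R\otimes_{\ZZ[P]}\ZZ[P_c]$, where $c$ runs through generators of $\fa$, and $P_c$ is the saturation of the monoid generated by $P$ and $\fa-c$.

(ii) We have $\overline{I^{k+1}}=I\cdot\overline{I^k}$ for $k\ge\rk P$.
\end{lemma}
\begin{proof}
(i) By (K4) and (K3) the tensor product is normal, and its monomials are not zero divisors. So it embeds in its localization $R[P^{-1}][s^{\pm1}]$. It is finite and birational over the Rees algebra $R[Is]$, and is therefore its normalization.

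(ii) By Carath\'eodory's theorem, an element $(a,k+1)\in\widetilde P$ is a non-negative rational combination of at most $\rk P+1$ elements of $(P,0)\cup(\fa,1)$. The coefficients of those in $(\fa,1)$ add up to $k+1\ge\rk P+1$, so some $(c,1)$ has coefficient at least $1$. Thus $(a-c,k)\in\widetilde P$.
\end{proof}

\subsubsection{Barycentric ideals}\label{Sec:bary}
Let $M$ be a sharp toric monoid with dual cone $\sigma$. For a non-zero face $\tau$ of $\sigma$, let $b_\tau$ be the sum of the primitive generators of its rays. For a finitely supported sequence $N=(N_1,N_2,\dots)$ of non-negative integers, set
$$\fb_N(M)=\{a\in M:\ b_\tau(a)\ge N_{\dim\tau}\ \text{ for all }\tau\}.$$
If $F$ is a face of $M$, then $\fb_N(M)$ maps onto $\fb_N(M/F)$. Indeed, the dual cone of $M/F$ is $\sigma\cap F^\perp$, and any lift can be corrected by a large multiple of an interior element of $F$.

We thus obtain ideals $\fb_N\subseteq\cO_X$ on every logarithmic scheme $X$. They are generated by $\fb_N(M)$ wherever $M$ is a chart, and they commute with strict pullback. If all the monoids $\ocM_{X,x}$ have rank at most $n$, then only $N_1,\dots,N_n$ matter. The $\cO_X$-algebra $\bigoplus_{N\in\NN^n}\fb_N$ is of finite type, because the monoid of pairs $(a,N)$ with $a\in\fb_N(M)$ is finitely generated by Gordan's lemma.

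\begin{lemma}\label{Lem:bary}
Let $v\in\sigma$. Then $M^\gp\otimes\QQ$ is spanned by the elements $a\in M$ such that, for some $N$, the element $a$ lies in $\fb_N(M)$ and minimizes $v$ on $\fb_N(M)$.
\end{lemma}
\begin{proof}
Subtracting from $v$ the largest possible multiple of $b_\sigma$ lands in a facet. Continuing in this way, we get a flag of faces $0=\tau_0\subset\dots\subset\tau_n=\sigma$ with $\dim\tau_k=k$ and $v=\sum s_kb_{\tau_k}$, where $s_k\ge0$. Consider the open cone in $M^\gp\otimes\RR$ defined by
$$b_{\tau_k}(a)>0,\qquad b_\tau(a)>b_{\tau_k}(a)\quad(1\le k\le n,\ \dim\tau=k,\ \tau\ne\tau_k).$$
It is non-empty. Indeed, choose $a_j\in M$ whose zero locus in $\sigma$ is $\tau_j$, and put $a=\sum_{j<n}C^ja_j$ for a large integer $C$. Then $0<b_{\tau_k}(a)=O(C^{k-1})$, whereas $b_\tau(a)\ge C^k$.

The lattice points $a$ of this cone lie in $M$ and span $M^\gp\otimes\QQ$. For such an $a$ put $N_k=b_{\tau_k}(a)$. Then $a\in\fb_N(M)$, and every $a'\in\fb_N(M)$ satisfies $v(a')\ge\sum s_kN_k=v(a)$.
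\end{proof}

\section{Actions}

\subsection{Definitions}\label{Sec:defs}

\subsubsection{Relatively affine actions}
Let $G=\bfD_L=\Spec\ZZ[L]$, where $L$ is a finitely generated abelian group. An action of $G$ on $\Spec A$ is an $L$-grading of $A$. If $A$ is noetherian, then it is a finitely generated $A_0$-algebra \cite{GY}. The stabilizer of a point $x$ is $G_x=\bfD_{L_x}$, where $L_x$ is the quotient of $L$ by the weights of the homogeneous functions that do not vanish at $x$.

An action on $X$ is \emph{relatively affine} if $X$ admits an invariant affine morphism. The invariants then define an affine morphism $X\to X\sslash G$, and we call the preimages of affine open subsets of $X\sslash G$ \emph{saturated affines}. An equivariant morphism $Y\to X$ is \emph{strongly equivariant} if it is the base change of $Y\sslash G\to X\sslash G$.

\subsubsection{Simple and toroidal actions}
An action $\mu\colon G\times X\to X$ on a toroidal scheme is always an action on the logarithmic scheme: $\mu^*\cM_X=p^*\cM_X$, where $p$ is the projection. In particular the ideals $\fb_N$ are invariant. The action is \emph{simple} if each $G_x$ acts trivially on $\ocM_{X,x}$. It is \emph{toroidal} if in addition each $G_x$ acts trivially on the localized stratum $\Spec(\cO_{X,x}/\cM_{X,x}^+\cO_{X,x})$. This means that homogeneous functions of non-zero weight in $L_x$ vanish on it.

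A torus always acts simply. Indeed, being smooth with geometrically connected fibers, it preserves each component of $D$, and an element of $\ocM_{X,x}$ is determined by its orders along these components.

\subsubsection{The setting}\label{Sec:setting}
Until Section \ref{Sec:main} we fix a relatively affine action of $G$ on a toroidal scheme $(X,D)$, and a subgroup $H=\bfD_\Lambda\subseteq G$ such that $L\to\Lambda$ has finite kernel and $H$ acts simply. Unless $L$ is mentioned, gradings and weights refer to $H$.

\subsection{Local models}\label{Sec:models}

\subsubsection{The ring attached to a point}
Let $y$ be a point of a saturated affine $\Spec A$, with prime ideal $\fp$. Consider the subgroup
$$K=\{\lambda\in\Lambda:\ A_\lambda A_{-\lambda}\not\subseteq\fp\}.$$
Let $R$ be obtained from $A$ by inverting the elements of $\bigoplus_{\kappa\in K}A_\kappa$ that are not in $\fp$. Thus $\Spec R$ is a localization of $X$ containing $y$. The ring $R$ is graded by $\Gamma=\Lambda/K$, and $R_0$ is local, with maximal ideal $\fm_0$, say.

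For $\kappa\in K$ the module $A_\kappa$ contains a unit of $R$. It follows that $R_\gamma R_{-\gamma}\subseteq\fm_0$ for $\gamma\ne0$. Hence
$$\fm=\fm_0\oplus\bigoplus_{\gamma\neq0}R_\gamma$$
is a maximal ideal, and every homogeneous element outside $\fm$ is a unit. Let $x$ be the corresponding point. Then $H_y\subseteq H_x=\bfD_\Gamma$.

For every homogeneous ideal $I\subseteq R$ we have
\begin{equation}\label{Eq:krull}
I=\bigcap\nolimits_k(I+\fm^k)=R\cap IR_\fm.
\end{equation}
Indeed, by Krull's theorem the annihilator of $\bigcap_k(I+\fm^k)/I$ is not contained in $\fm$. As it is homogeneous, it is the unit ideal. Taking $I=0$ shows that $R\subseteq R_\fm$ is a domain.

\subsubsection{Models}
Put $M=\ocM_{X,x}$. A \emph{model at $y$} is a homomorphism
$$P=M\oplus\NN e_1\oplus\dots\oplus\NN e_r\longrightarrow R$$
with homogeneous values that satisfies two conditions. Its restriction to $M$ is a chart of $\cM_X$ at $x$, and the images $t_i$ of the $e_i$ form a basis of
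$$V=\bigoplus_{\gamma\ne0}\bigl(\fm/(\fm^2+M^+R)\bigr)_\gamma.$$
We write $\chi\colon P\to\Gamma$ for the weight, and put $P_\gamma=\chi^{-1}(\gamma)$.

\begin{proposition}\label{Prop:model}
(i) Models exist. Their rank depends only on $y$ and is bounded on $X$.

(ii) We have $R_\gamma=R_0P_\gamma$ for all $\gamma\in\Gamma$.

(iii) On the whole of $\Spec R$, the monoid $P$ is a chart of a toroidal structure and $M$ is a chart of $\cM_X$.

(iv) Let $h\colon Y\to X$ be a strongly equivariant strict morphism of toroidal schemes. Then a model at $y$ pulls back to a model at any point $y_1\in h^{-1}(y)$, with the same group $K$.
\end{proposition}
\begin{proof}
(i) Let $a$ be a monomial at $x$. The group $H_x$ acts on $\Spec(R/\fm^k)$, whose only point is $x$. As the action is simple, $\mu^*a$ and $p^*a$ differ by a unit at every point of $H_x\times\Spec(R/\fm^k)$. So the ideal $a(R/\fm^k)$ is homogeneous. The ideal $R\cap aR_\fm$ is the intersection over $k$ of the preimages of these ideals, so it is homogeneous too. Thus $aR_\fm$ has a homogeneous generator.

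We can therefore represent a basis of $M^\gp$ by ratios of homogeneous elements. The resulting homomorphism $M\to R_\fm$ is a chart at $x$. Its values lie in $R$ by \eqref{Eq:krull}, applied to principal ideals, and they are homogeneous. Now choose any homogeneous lifts $t_i$ of a homogeneous basis of $V$. The rank of $P$ is $\rk M+\dim V$, and $\dim V$ is at most the number of homogeneous generators of $A$ over $A_0$.

(ii) By Nakayama's lemma and \eqref{Eq:krull}, the ideal $\fm$ is generated by $P^+$ and $\fm_0$. Since $R=R_0+\fm$, induction gives $R=R_0[P]+\fm^k$ for all $k$. Hence $R_\gamma\subseteq P_\gamma R+\fm^k$ for all $k$, and so $R_\gamma\subseteq P_\gamma R$ by \eqref{Eq:krull}. Now take components of weight $\gamma$.

(iii) The $t_i$ are part of a regular system of parameters of $R_\fm/M^+R_\fm$. So $P$ is logarithmically regular at $x$ by (K1), and at the generizations of $x$ by (K2).

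Let $T_x$ be the maximal torus of $H_x$. For $u\in\Spec R$ let $\xi$ be the generic point of $T_x\times u$, and put $u^*=\mu(\xi)$. The prime ideal of $u^*$ is homogeneous for $T_x$. We claim that it lies in $\fm$. The ring of $T_x$-invariants is the sum of the $R_\gamma$ with $\gamma$ torsion. It is local, because it is integral over $R_0$ and each element of such an $R_\gamma$ with $\gamma\ne0$ has a power in $\fm_0$. Hence a $T_x$-homogeneous element outside $\fm$ is a unit, which proves the claim.

The morphisms $p,\mu\colon T_x\times\Spec R\to\Spec R$ are smooth, and they pull $P$ back to the same logarithmic structure. So logarithmic regularity passes from $u^*$ to $\xi$, and then to $u$. By \eqref{Eq:drop} the chart $M$ is also logarithmically regular everywhere. The locus where it is non-trivial and the set $D$ are both $T_x$-stable and agree at each $u^*$, so they are equal. By (K3), $M$ is a chart of $\cM_X$.

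(iv) Near $y_1$ the scheme $Y$ is $\Spec(A\otimes_{A_0}B_0)$ for an $A_0$-algebra $B_0$ of weight zero. So $K$ is unchanged, and the ring attached to $y_1$ is the base change of $R$ along a local homomorphism $R_0\to R_0'$. Since $h$ is strict, $M$ remains a chart at the distinguished point. Finally, $V_\gamma$ is the quotient of $R_\gamma$ by $\fm_0R_\gamma$, by $(M^+R)_\gamma$, and by the products $R_{\gamma'}R_{\gamma-\gamma'}$ with $\gamma'\neq0,\gamma$. So $V$ changes only by extension of the residue field.
\end{proof}

\section{Torification}

\subsection{Torific ideals}

\subsubsection{The definition}
A \emph{degree} is a pair $d=(\lambda,N)$ with $\lambda\in\Lambda$ and $N$ as in Section \ref{Sec:bary}. On a saturated affine, let $I_d$ be the ideal generated by the elements of $\fb_N$ of weight $\lambda$. This commutes with localization on $X\sslash G$ and defines a $G$-invariant ideal on $X$. For $N=0$ it is the usual torific ideal. Put
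$$J_d=I_d+\Ann(I_d).$$
Thus $J_d$ is the unit ideal on the connected components of $X$ where $I_d$ vanishes, and equals $I_d$ on the others. The ideals $\Ann(I_d)$ and $\Ann(\Ann(I_d))$ are complementary and $L$-homogeneous, so they are generated by invariant idempotents. Hence $J_d$ is $G$-invariant, and locally on $X\sslash G$ it is either $I_d$ or the unit ideal.

Given a model, let $P_d$ be the set of elements of $P$ whose weight is the class of $\lambda$ and whose $M$-component lies in $\fb_N(M)$. Since each $A_\kappa$ with $\kappa\in K$ contains a unit of $R$, the ideal $I_dR$ is generated by the part of $\fb_NR$ whose weight is the class of $\lambda$. So Proposition \ref{Prop:model}(ii) and (iii) give
\begin{equation}\label{Eq:monomial}
J_dR=P_dR\ \text{ if }P_d\ne\emptyset,\qquad J_dR=R\ \text{ if }P_d=\emptyset.
\end{equation}

\subsubsection{Blowing up finitely many degrees}\label{Sec:XS}
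For a finite set $S$ of degrees, let $X_S\to X$ be the normalized blowing up of $J_S=\prod_{d\in S}J_d$. Let $e(X)$ be the least positive integer that bounds the ranks of all models, and write $e=e(X)$. By \eqref{Eq:monomial} and Lemma \ref{Lem:rees}(ii) we have
$$\overline{J_S^{ke}}=J_S^{(k-1)e}\,\overline{J_S^e}=\bigl(\overline{J_S^e}\bigr)^k\qquad(k\ge1).$$
So $X_S$ is the ordinary blowing up of $\overline{J_S^e}$. In particular it is projective and birational over $X$.

Call $S$ \emph{sufficient} if, for every degree $d$, the ideal $J_d\cO_{X_S}$ is invertible and its zero locus lies in the exceptional divisor.

\begin{lemma}\label{Lem:finite}
Sufficient sets exist.
\end{lemma}
\begin{proof}
Any finite set containing a sufficient set is sufficient. So it is enough to treat one connected component $C$ of a saturated affine $\Spec A$. The algebra $\bigoplus_{N\in\NN^n}\fb_N$ of Section \ref{Sec:bary} is finitely generated over $A$, hence over $A_0$, and it is graded by $\Lambda\times\ZZ^n$. Choose homogeneous generators, and let $z_1,\dots,z_m$ be those that do not vanish identically on the integral scheme $C$. Let $\delta\colon\NN^m\to\Lambda\times\ZZ^n$ be the degree map. On $C$, the ideal $I_d$ is generated by the $z^a$ with $\delta(a)=d$.

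By Gordan's lemma, the monoid of pairs $(a,b)$ with $\delta(a)=\delta(b)$ has finitely many generators $(a_j,b_j)$. Let $S$ contain all the $\delta(a_j)$, and let $\cO$ be a local ring of $X_S$ at a point over $C$. Given $d$ with $I_d|_C\ne0$, choose $a\in\delta^{-1}(d)$ for which the ideal $z^a\cO$ is maximal. For $b\in\delta^{-1}(d)$, write $(a,b)$ as a sum of generators $(a_j,b_j)$, with repetitions.

For each $j$ that occurs, the ideal $I_{\delta(a_j)}\cO$ is principal, so it is generated by some $z^c$ with $\delta(c)=\delta(a_j)$. It is also generated by $z^{a_j}$, since otherwise $z^{a-a_j+c}\cO$ would be strictly larger than $z^a\cO$. Thus $z^{a_j}$ divides $z^{b_j}$, and so $z^a$ divides $z^b$. We conclude that $I_d\cO=z^a\cO$, and that this ideal is a product of ideals $I_{\delta(a_j)}\cO$.
\end{proof}

\subsubsection{The torific modification}
The scheme $X_S$ and its exceptional divisor are the same for all sufficient $S$, as one sees by passing to the union of two such sets. We denote this scheme by $\cT_H(X)$. It is the universal normal modification on which all the $J_d$ become invertible.

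To present it as a blowing up, fix once and for all an enumeration of the countable set of degrees. Let $S(X)$ be the shortest sufficient initial segment. Then $\cT_H(X)$ is the blowing up of
$$\cI_H(X)=\overline{J_{S(X)}^{\,e(X)}}.$$

\subsection{Charts}\label{Sec:charts}
Fix a model $P\to R$ at $y$. For each $i$ choose a degree $d_i=(\lambda_i,0)$ with $\lambda_i$ lifting $\chi(e_i)$, so that $P_{d_i}=P_{\chi(e_i)}$. Take a sufficient set $S$ that contains all the $d_i$, and ignore the $d\in S$ with $P_d=\emptyset$.

Choose $c_d\in P_d$ for each $d\in S$. Let $P''\subseteq P^\gp$ be the monoid generated by $P$ and the sets $P_d-c_d$, and let $P'$ be its saturation. By \eqref{Eq:monomial} and Lemma \ref{Lem:rees}(i), as the $c_d$ vary the spectra of the rings
$$R'=R\otimes_{\ZZ[P]}\ZZ[P']$$
cover the preimage of $\Spec R$ in $\cT_H(X)$. On $\Spec R'$ the element $c_d$ generates $J_d$.

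Let $\Phi$ be the set of indices $i$ such that $e_i$ occurs in none of the $c_d$. Put $P^\flat=M\oplus\bigoplus_{j\notin\Phi}\NN e_j$. All the $c_d$ lie in $P^\flat$.

\begin{lemma}\label{Lem:split}
(i) There is a monoid $Q''$ with $P^\flat\subseteq Q''\subseteq(P^\flat)^\gp$ such that
$$P''=Q''\oplus\bigoplus_{i\in\Phi}\NN(e_i-c_{d_i}).$$
Hence $P'=Q\oplus\NN^\Phi$, where $Q$ is the saturation of $Q''$ and $\NN^\Phi$ has weight zero.

(ii) For $j\notin\Phi$ the element $e_j-c_{d_j}$ is a unit of $P''$.
\end{lemma}
\begin{proof}
(i) Let $\pi\colon P^\gp\to(P^\flat)^\gp$ be the retraction that sends $e_i$ to $c_{d_i}$ for $i\in\Phi$. It maps $P$ into $P$ and preserves weights. It changes the $M$-component of an element of $P$ only by adding an element of $M$. So $\pi(P_d)\subseteq P_d$, and since $\pi$ fixes the $c_d$ we get $Q'':=\pi(P'')\subseteq P''$.

For $i\in\Phi$, the $e_i$-coordinate $a_i$ of any $a\in P''$ is non-negative, because this holds for the generators. Moreover $e_i-c_{d_i}\in P''$. The splitting is therefore given by
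$$a=\pi(a)+\sum_{i\in\Phi}a_i(e_i-c_{d_i}).$$

(ii) We have $e_j-c_{d_j}\in P''$. If $e_j$ occurs in $c_d$, then $c_d-e_j+c_{d_j}\in P_d$, and so $c_{d_j}-e_j\in P''$ as well.
\end{proof}

\subsection{The torifying property}

\begin{theorem}\label{Th:step}
In the setting of Section \ref{Sec:setting}, put $X'=\cT_H(X)$, and let $D'$ be the union of the preimage of $D$ and the exceptional divisor.

(i) The pair $(X',D')$ is toroidal.

(ii) The action of $G$ lifts to a relatively affine action on $(X',D')$.

(iii) The action of $G$ on $(X',D')$ is simple, and the action of $H$ is toroidal.

(iv) Let $h\colon Y\to X$ be a strongly equivariant strict morphism of toroidal schemes on which $H$ acts simply. Then $\cT_H(Y)=X'\times_XY$, and its projection to $X'$ is strongly equivariant and strict. If $h$ is surjective, then $\cI_H(Y)=\cI_H(X)\cO_Y$.
\end{theorem}
\begin{proof}
We use the notation of Section \ref{Sec:charts}.

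(i) By Proposition \ref{Prop:model}(iii) and (K4), the chart $P'=Q\oplus\NN^\Phi$ of $\Spec R'$ is logarithmically regular. By \eqref{Eq:drop}, so is the chart $Q$. The complement of $D'$ in $\Spec R'$ is the locus where $M$ and all the $c_d$ are invertible. By the definition of $\Phi$, this is the locus where $P^\flat$ is invertible, or equivalently where $Q$ is invertible. So $(\Spec R',D')$ is toroidal with chart $Q$, and Lemma \ref{Lem:pointwise} applies.

(ii) Since $G$ need not be smooth, lifting the action to a normalization requires an argument. Give $W=G\times X'$ the logarithmic structure pulled back from $X'$. As $W$ is flat over $X'$, (K3) implies that its monomials are not zero divisors, and that a ratio of monomials is a monomial whenever it is a regular function. Let $\varphi\colon W\to X$ be the composition of $W\to G\times X$ with $\mu$. It pulls monomials back to monomials. Since $J_d$ is invariant, its pullback under $\varphi$ is locally generated by a monomial.

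Fix $w\in W$ and a model at $\varphi(w)$. Choose the $c_d\in P_d$ so that they generate the ideals $J_d\cO_{W,w}$. Then $P\to\cO_{W,w}$ extends to $P''$. By Lemma \ref{Lem:split}(ii), each $t_j$ with $j\notin\Phi$ maps to a unit multiple of $c_{d_j}$, which is a monomial. Hence $P^\flat$ maps to monomials, and therefore so does $Q''$. As $\cM_{W,w}$ is saturated, the homomorphism extends to $Q$, and so to $P'=Q\oplus\NN^\Phi$. The resulting map $R'\to\cO_{W,w}$ lifts $\varphi$ to $X'$ near $w$ and respects monomials.

Liftings of $\varphi$ are unique, because they agree off the Cartier divisor defined by $J_S$. So they glue to a morphism $G\times X'\to X'$, which is an action by the same uniqueness argument. The automorphism $(g,x')\mapsto(g,gx')$ of $W$ and its inverse respect monomials, so this is an action on the toroidal scheme. Again by uniqueness, the subgroup $H_x$ acts on $\Spec R'$ through the natural $\Gamma$-grading of $R'$.

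Locally on $X\sslash G$, the ideal $J_S$ is generated by $L$-homogeneous elements $f_i$ that all have the same weight in $\Lambda$. The open subsets $X'_i$ where $f_i$ generates $J_S\cO_{X'}$ are affine and $G$-stable. Let $q$ be the order of the kernel of $L\to\Lambda$. Then $X'_i\cap X'_j$ is the locus in $X'_i$ where the invariant function $(f_j/f_i)^q$ is invertible. So the quotients $X'_i\sslash G$ glue, and the action is relatively affine.

(iii) Let $y'\in\Spec R'$ be a point over $y$. We claim that $\ocM_{X',y'}^\gp\otimes\QQ$ is spanned by the classes of the invertible ideals $J_d\cO_{X',y'}$. As these ideals are $G$-invariant, the claim implies that $G$ acts simply.

The space in question is spanned by $M$ and the $t_j$ with $j\notin\Phi$, and each such $t_j$ generates $J_{d_j}$ by Lemma \ref{Lem:split}(ii). It remains to treat $M$. We may assume that $y'$ is not a generic point, and choose a discrete valuation $v$ of the function field whose ring dominates $\cO_{X',y'}$. It is non-negative on $P$. Suppose that $a\in\fb_N(M)$ minimizes $v$ on $\fb_N(M)$, and put $d=(\lambda,N)$ with $\lambda$ lifting $\chi(a)$. Then $a\in P_d$, and $a$ minimizes $v$ on $P_d$. Since $J_d\cO_{X',y'}$ is principal and is generated by $P_d$, it is generated by $a$. By Lemma \ref{Lem:bary} such elements span $M^\gp\otimes\QQ$, and the claim follows.

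Next, $H_{y'}\subseteq H_y\subseteq H_x$, and $R'=R_0[Q\oplus\NN^\Phi]$ by Proposition \ref{Prop:model}(ii). Both $R_0$ and $\NN^\Phi$ have weight zero. So a homogeneous element of $R'$ whose weight is non-trivial on $H_{y'}$ lies in the ideal generated by the elements of $Q$ of the same weight. These vanish at $y'$, hence lie in $\cM^+_{X',y'}$. Thus $H_{y'}$ acts trivially on the stratum at $y'$.

(iv) Models pull back to models by Proposition \ref{Prop:model}(iv). So \eqref{Eq:monomial} shows that each $J_d$ pulls back to the corresponding ideal on $Y$. By Lemma \ref{Lem:rees}(i), the algebra $\bigoplus_k\overline{J_S^k}$ commutes with the base change. Hence $Y_S=X_S\times_XY$ for every finite $S$.

Taking $S$ sufficient for both schemes gives $\cT_H(Y)=X'\times_XY$. The projection to $X'$ is equivariant by the uniqueness of liftings, and strict because the charts $Q$ are the same on both sides. It is a base change of $Y\sslash G\to X\sslash G$, so it is strongly equivariant.

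Assume that $h$ is surjective. Then $e(Y)=e(X)$, and it remains to show that $S(Y)=S(X)$. Given a finite set $S$, choose $S'\supseteq S$ sufficient for both schemes. Then $S$ is sufficient for $X$ exactly when $X_{S'}\to X_S$ is an isomorphism that identifies the exceptional divisors. This morphism is proper and birational with normal target, so it is an isomorphism if and only if its fibers are finite. Finiteness of fibers and equality of closed subsets can both be checked after a surjective base change. So $X$ and $Y$ have the same sufficient sets.
\end{proof}

\subsection{Proof of Theorem \ref{Th:main}}\label{Sec:main}
Let $T=\bfD_{L/L_{\mathrm{tors}}}$ be the maximal torus of $G$. It acts simply, so Theorem \ref{Th:step} applies with $H=T$. It produces a toroidal scheme $X_1=\cT_T(X)$ on which the action of $G$ is relatively affine and simple. The theorem therefore applies to $X_1$ with $H=G$. Let $F_X$ be the composition
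$$X'=\cT_G(X_1)\longrightarrow X_1=\cT_T(X)\longrightarrow X$$
of the blowings up of $\cI_G(X_1)$ and $\cI_T(X)$. Assertion (i) follows from Theorem \ref{Th:step}(i)--(iii). Assertions (ii) and (iii) follow from Theorem \ref{Th:step}(iv), applied first to $h$ and then to its base change $\cT_T(Y)\to X_1$, which is surjective if $h$ is. \qed

\end{document}
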